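\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\e}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\from}{\colon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\CSP}{\mathrm{CSP}}

\begin{document}
\title{Bounded width for tractable oriented trees from truncated smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we show that the homomorphism problem for a fixed oriented tree is either NP-complete or solvable by local consistency checking.
More precisely, every oriented tree with a weak near-unanimity polymorphism has bounded width.
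This proves a conjecture of Bul\'in and, assuming $\mathrm{P}\neq\mathrm{NP}$, answers a 1996 question of Hell, Ne\v{s}et\v{r}il and Zhu.
The idea is to view an oriented tree as a Reeb graph and to apply the truncated smoothing of Chambers, Munch and Ophelders.
Smoothing alone does not respect polymorphisms, but it does once we truncate by twice the smoothing parameter.
The combined operation also sends trees to trees and lowers the height, which lets us rule out linear equations by induction.
The theorem extends to oriented forests with arbitrary marked sets of vertices and edges, and it implies that the tractable cases can be recognized in polynomial time.
We conclude by discussing how many cycles a tractable digraph needs in order to have unbounded width.
\end{abstract}

\section{Introduction}

For a fixed digraph $H$, the constraint satisfaction problem $\CSP(H)$ asks whether an input digraph has a homomorphism to $H$.
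Feder and Vardi \cite{FV} showed that every constraint satisfaction problem over a finite template is polynomially equivalent to one of this form.
By the dichotomy theorem of Bulatov \cite{Bulatov} and Zhuk \cite{Zhuk}, $\CSP(H)$ is solvable in polynomial time if $H$ has a weak near-unanimity polymorphism, and is NP-complete otherwise.

Many of the tractable cases have \emph{bounded width}, meaning that it suffices to propagate constraints among boundedly many vertices at a time.
The standard tractable problem without this property is solving linear equations over a finite field, and digraphs can encode that problem \cite{Atserias,BDJN}.
In some classes, however, every tractable digraph has bounded width.
This holds for undirected graphs \cite{HN} and for digraphs without sources and sinks \cite{BKN}.

Oriented trees have been much harder to understand.
Gutjahr, Welzl and Woeginger \cite{GWW} showed that all oriented paths are tractable, and that some oriented trees are NP-complete.
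Hell, Ne\v{s}et\v{r}il and Zhu \cite{HNZ1,HNZ2} studied trees through duality, and asked whether every tractable oriented tree has bounded treewidth duality, which is equivalent to bounded width.
A positive answer was obtained for special triads by Barto, Kozik, Mar\'oti and Niven \cite{BKMN}, for special polyads by Barto and Bul\'in \cite{BB}, and for special trees by Bul\'in \cite{Bulin}.
These trees branch only at their highest and lowest levels.
Bul\'in conjectured that the result holds for all oriented trees.
The most recent study of the conjecture known to us is by Bodirsky, Bul\'in, Starke and Wernthaler \cite{BBSW}, who support it with an exhaustive computer search of small trees and leave it open.

In this paper, we prove the conjecture.
An oriented tree has a height function that increases by one along each edge, so it is a Reeb graph.
The \emph{smoothing} of a Reeb graph \cite{dSMP} records the connected components lying over height intervals of a fixed length.
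Chambers, Munch and Ophelders \cite{CMO} introduced \emph{truncated smoothing}, which then discards the points that lack a long monotone path upward or downward.
They showed that this is a functor, and that it preserves connectivity when the truncation parameter is at most twice the smoothing parameter.
We work at the very end of that range, where the functor turns out to carry polymorphisms along as well.
Each application lowers the height by one, so branching at intermediate levels can be treated one step at a time.

The algebraic tools we use are the Absorption Theorem and the characterization of bounded width, both by Barto and Kozik \cite{BK12,BK14}.
We do not use the theorem of Bulatov and Zhuk.
Our treatment of trees of height one follows Bul\'in's idea \cite{Bulin} of measuring distances from an absorbing vertex.
An induction over a closely related quotient was used by Kazda \cite{Kazda} for Maltsev digraphs, and the equivalence relation on edges behind it appears in \cite{CPW}.
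The new ingredient is a separation theorem for families of homomorphisms into a forest.

\subparagraph{Outline}
Section~\ref{sec:overview} contains the definitions and the statements of our results.
Section~\ref{sec:algebra} collects the algebraic facts we need, and Section~\ref{sec:smoothing} establishes the properties of truncated smoothing on digraphs.
We prove the separation theorem in Section~\ref{sec:separation} and deduce the main theorem in Section~\ref{sec:rigidity}.
Section~\ref{sec:conclusion} discusses the limits of the result.

\section{Overview of results}
\label{sec:overview}

This section fixes notation and states the results in the order in which the argument uses them.
Full proofs follow in the later sections.

\subsection{Background: digraphs, width, and polymorphisms}
\label{ssec:background}

All digraphs and relational structures are finite.
An edge $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$.
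Connectivity, adjacency, walks and distances refer to the underlying undirected graph.
An \emph{oriented forest} is obtained from a forest by choosing one direction for each edge.

A \emph{height function} on a digraph $G$ is a map $h\from V(G)\to\Z$ with $h(v)=h(u)+1$ for every edge $(u,v)$.
A digraph with a height function is \emph{balanced}.
Oriented forests are balanced, and so is every digraph with a homomorphism to one.
On a connected digraph, two height functions differ by a constant, and we call $\max h-\min h$ the \emph{height} of the digraph.
We fix a height function $h$ on each forest under discussion.

For a relational structure $\TT$, the problem $\CSP(\TT)$ asks whether a given structure has a homomorphism to $\TT$.
We say that $\TT$ has \emph{treewidth $k$ duality} if every structure that does not map to $\TT$ receives a homomorphism from a structure of treewidth at most $k$ that does not map to $\TT$.
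It has \emph{bounded width} if this holds for some $k$.
Equivalently, the complement of $\CSP(\TT)$ is definable in Datalog, and in that case a local consistency algorithm solves $\CSP(\TT)$ in polynomial time \cite{FV}.
A structure is a \emph{core} if all its endomorphisms are automorphisms.
Every structure retracts onto an induced substructure that is a core, and this core has the same $\CSP$.

A \emph{polymorphism} of $\TT$ is a homomorphism $f\from\TT^n\to\TT$; that is, an operation which preserves each relation when applied coordinatewise.
An operation is \emph{idempotent} if $f(x,\dots,x)=x$ for all $x$.
An operation $w$ of arity at least two is a \emph{weak near-unanimity} (WNU) operation if
\[
w(y,x,\dots,x)=w(x,y,x,\dots,x)=\dots=w(x,\dots,x,y)\qquad\text{for all }x,y.
\]

\begin{theorem}[\cite{BJK,LZ,MM}]
\label{thm:hard}
If $\TT$ has no WNU polymorphism, then $\CSP(\TT)$ is NP-complete and $\TT$ does not have bounded width.
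\end{theorem}

We also need some language from universal algebra.
A \emph{subuniverse} of an algebra is a subset closed under its operations; we always take subuniverses to be nonempty, and regard them as algebras.
A \emph{divisor} of an algebra is a homomorphic image of a subuniverse.
An algebra is \emph{simple} if it has at least two elements and its only congruences are equality and the total relation.
A subuniverse $B$ of $A$ \emph{absorbs} $A$ if there is a term operation $t$ such that $t(a_1,\dots,a_n)\in B$ whenever all but at most one of the $a_i$ lie in $B$.
The algebra $A$ is \emph{absorption-free} if no proper subuniverse absorbs it.

Throughout, algebras that appear together have a common signature with a distinguished symbol $w$.
We call an algebra \emph{admissible} if it is finite, all its operations are idempotent, and $w$ is a WNU operation.
Subuniverses, finite products and homomorphic images of admissible algebras are admissible.
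An \emph{admissible forest} is an oriented forest together with an admissible algebra on its vertices whose operations are polymorphisms.

\subsection{Truncated smoothing of digraphs}
\label{ssec:sigma}

We first give a combinatorial definition, and then explain why it is an instance of the construction in \cite{CMO}.

\begin{definition}
\label{defn:sigma}
Let $G$ be a balanced digraph.
Consider the equivalence relation on its edges generated by having the same tail or having the same head.
We call its classes \emph{bands}, and write $[e]$ for the band of $e$.
The \emph{truncated smoothing} $\Sigma G$ is the digraph whose vertices are the bands, with an edge $([e],[e'])$ whenever the head of $e$ is the tail of $e'$.
\end{definition}

We regard a band $W$ also as a connected subgraph of $G$, and write $W^-$ and $W^+$ for its sets of tails and heads.
All vertices of $W^-$ have a common height, denoted $h(W)$, and those of $W^+$ have height $h(W)+1$.
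This defines a height function on $\Sigma G$.
A vertex with both an incoming and an outgoing edge is a \emph{through vertex}.
It lies in exactly two bands, while any other non-isolated vertex lies in exactly one.

Now extend $h$ linearly over the edges of $G$.
A point at height $t$ of the smoothing $S_\e(G)$ is a component of $h^{-1}[t-\e,t+\e]$.
The truncated smoothing $S_\e^\tau(G)$ keeps those points from which one can both ascend and descend by $\tau$ along monotone paths.
By \cite[Sec.~4.1]{CMO}, for $\tau=2\e$ these are the components that reach both ends of their interval.
Take $\e=1/2$.
When $t\in\Z+\frac12$, the surviving components are bands.
For any other $t$, each component contains exactly one vertex, and it survives exactly when that vertex is a through vertex.
So $\Sigma G$ is $S_{1/2}^{1}(G)$, with heights lowered by $1/2$ and parallel edges identified.
See Figure~\ref{fig:example}.

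\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,v/.style={circle,fill,inner sep=1.4pt},o/.style={circle,draw,inner sep=1.2pt}]
\begin{scope}
\node[v,label=below:$d$] (d) at (0.5,0) {};
\node[v,label=left:$b$] (b) at (0,1) {};
\node[v,label=left:$a$] (a) at (1,1) {};
\node[v,label=right:$a'$] (aa) at (2,1) {};
\node[v,label=above:$c$] (c) at (1.5,2) {};
\draw[->] (d)--(b); \draw[->] (d)--(a); \draw[->] (a)--(c); \draw[->] (aa)--(c);
\end{scope}
\begin{scope}[xshift=4.5cm]
\node[v] (p) at (0.6,0.5) {}; \node[v] (q) at (1.4,1.5) {};
\node[o] (l1) at (0.6,-0.5) {}; \node[o] (l2) at (0,1.5) {};
\node[o] (l3) at (2,0.5) {}; \node[o] (l4) at (1.4,2.5) {};
\draw[->] (p)--(q);
\draw[->,dashed] (l1)--(p); \draw[->,dashed] (p)--(l2);
\draw[->,dashed] (l3)--(q); \draw[->,dashed] (q)--(l4);
\end{scope}
\begin{scope}[xshift=9cm]
\node[v,label=below:{$\{da,db\}$}] (p) at (0.6,0.5) {};
\node[v,label=above:{$\{ac,a'c\}$}] (q) at (1.4,1.5) {};
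\draw[->] (p)--(q);
\end{scope}
\end{tikzpicture}
\caption{An oriented tree $T$ (left), its smoothing $S_{1/2}(T)$ (middle), and $\Sigma T$ (right). Truncation removes the dashed edges.}
\label{fig:example}
\end{figure}

\begin{proposition}
\label{prop:sigma}
Let $G$ and $G'$ be balanced digraphs.
\begin{enumerate}
\item A homomorphism $\phi\from G\to G'$ induces a homomorphism $\Sigma\phi\from\Sigma G\to\Sigma G'$, given by $[e]\mapsto[\phi(e)]$.
\item If $G$ is connected of height $k\geq1$, then $\Sigma G$ is connected of height $k-1$.
\item If $G$ is an oriented forest, then so is $\Sigma G$.
\end{enumerate}
\end{proposition}

The first two statements are special cases of results in \cite{CMO}.
The next proposition connects the construction to constraint satisfaction.
Note that the edge set of an admissible forest, if nonempty, is a subuniverse of the square of its vertex algebra.

\begin{proposition}
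\label{prop:descend}
If $T$ is an admissible forest with at least one edge, then the partition into bands is a congruence of $E(T)$.
The quotient algebra makes $\Sigma T$ an admissible forest.
\end{proposition}

Truncation is needed here.
For the tree in Figure~\ref{fig:example}, the pair $(a',b)$ is isolated in $T^2$.
We therefore get an idempotent polymorphism $f$ by setting $f(a',b)=b$ and letting $f$ be the first projection elsewhere.
The vertices $a$ and $a'$ lie in the same component of $h^{-1}[1,2]$, but $f(a,b)=a$ and $f(a',b)=b$ do not.
So $f$ does not descend to the untruncated smoothing.

\subsection{When are two homomorphic images disjoint?}
\label{ssec:disjoint}

We study families of homomorphisms that are indexed by an algebra of the following kind.

\begin{definition}
\label{defn:cover}
Let $F$ be a simple, absorption-free, admissible algebra.
A \emph{minimal cover} of $F$ is a surjective homomorphism $\lambda\from S\to F$ from an admissible algebra, such that no proper subuniverse of $S$ maps onto $F$.
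A map $\alpha$ defined on $S$ is \emph{separating} if $\lambda(s)\neq\lambda(s')$ implies $\alpha(s)\neq\alpha(s')$.
\end{definition}

A separating map is never constant, since $|F|\geq2$.
We will see in Lemma~\ref{lem:cover} that every algebra homomorphism defined on $S$ is either constant or separating.

\begin{definition}
\label{defn:family}
Let $\lambda\from S\to F$ be a minimal cover, $P$ a digraph, and $T$ an admissible forest.
An \emph{$S$-family} is a collection of digraph homomorphisms $\phi_s\from P\to T$, for $s\in S$, such that for each vertex $v$ of $P$ the evaluation $s\mapsto\phi_s(v)$ is a homomorphism of algebras.
The family is \emph{separating} if all these evaluations are separating.
\end{definition}

Say that two subgraphs of $T$ are \emph{joined} if there is a directed path, possibly of length zero, from a vertex of one to a vertex of the other.
In particular, subgraphs that are not joined are disjoint and have no edge between them.

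\begin{theorem}[Separation]
\label{thm:separation}
Let $(\phi_s)$ be a separating $S$-family from a connected digraph $P$ to an admissible forest $T$.
If $\lambda(s)\neq\lambda(s')$ and $h\circ\phi_s=h\circ\phi_{s'}$, then $\phi_s(P)$ and $\phi_{s'}(P)$ are not joined.
\end{theorem}

\begin{proof}[Sketch proof]
We apply $\Sigma$ and use induction on the height of $P$.
If the smoothed family is still separating, the conclusion lifts from $\Sigma T$ to $T$.
Otherwise, some bands of $P$ have an image that does not depend on $s$.
The induction hypothesis forces all of these into a single band of $T$.
That band has a central vertex from which all the images are equally far, and this keeps them apart.
The full proof is in Section~\ref{sec:separation}.
\end{proof}

\subsection{When does a forest have bounded width?}
\label{ssec:main}

Our main theorem allows extra relations on the forest, so it also covers problems with precolored vertices, lists, or colored edges.

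\begin{definition}
A \emph{marked forest} is a structure $\TT=(V;E,U_1,\dots,U_k,E_1,\dots,E_l)$ with $k,l\geq0$, where $(V,E)$ is an oriented forest, each $U_i\subseteq V$, and each $E_j\subseteq E$.
\end{definition}

Separation has the following algebraic consequence.

\begin{theorem}[Rigidity]
\label{thm:rigidity}
Let $\TT$ be a marked forest with an idempotent WNU polymorphism, and let $\bT$ be the algebra of all its idempotent polymorphisms.
Then a simple, absorption-free divisor of $\bT$ has no automorphism other than the identity.
\end{theorem}

The obstruction to bounded width is a simple divisor whose operations are affine, and every translation of such a divisor is an automorphism.
This leads to our main result.

\begin{theorem}
\label{thm:main}
A marked forest has bounded width if and only if it has a WNU polymorphism.
In particular, for every oriented tree $T$, either $T$ has bounded width or $\CSP(T)$ is NP-complete.
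\end{theorem}

Known results on bounded width then give a single algorithm for all tractable cases, and a way to recognize them.

\begin{corollary}
\label{cor:algorithm}
A marked forest with a WNU polymorphism has treewidth $2$ duality.
Moreover, one can decide in polynomial time whether a given marked forest has a WNU polymorphism.
\end{corollary}

\begin{proof}
Barto \cite{Barto} showed that if a structure with relations of arity at most three has bounded width, then a Datalog program with at most three variables per rule solves its $\CSP$.
Such a program gives treewidth $2$ duality \cite{FV}, so the first statement follows from Theorem~\ref{thm:main}.

For the second, note that dynamic programming over a marked forest decides in polynomial time whether it maps to a given structure.
As long as $\TT$ maps to $\TT-v$ for some vertex $v$, replace $\TT$ by $\TT-v$.
This computes the core of $\TT$ in polynomial time.
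Whether a given core has bounded width is decidable in polynomial time \cite{Barto,CL}, and Theorem~\ref{thm:main} finishes the proof.
\end{proof}

\section{Algebras and absorption}
\label{sec:algebra}

\subsection{Two theorems from the literature}

We use three elementary facts about absorption.
First, under a surjective homomorphism, images and preimages of absorbing subuniverses are absorbing, by the same term.
Second, and as a consequence, homomorphic images of absorption-free algebras are absorption-free.
Third, absorption is transitive: if $C$ absorbs $B$ by $t$, and $B$ absorbs $A$ by $t'$, then $C$ absorbs $A$ by the term $t(t'(\dots),\dots,t'(\dots))$ in which all variables are distinct.

A relation $R\subseteq A\times B$ is \emph{subdirect} if it projects onto both factors.
It is \emph{linked} if, in addition, the bipartite graph it defines on the disjoint union of $A$ and $B$ is connected.
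Since an idempotent WNU operation is a Taylor operation, the Absorption Theorem applies to admissible algebras.

\begin{theorem}[{Absorption Theorem \cite[Thm.~2.3]{BK12}}]
\label{thm:absorption}
Let $A$ and $B$ be absorption-free admissible algebras.
If $R$ is a linked subuniverse of $A\times B$, then $R=A\times B$.
\end{theorem}

The second result combines three standard theorems.
Barto and Kozik \cite{BK14} proved that a core has bounded width if the variety generated by its algebra of idempotent polymorphisms omits the unary and affine types.
Valeriote \cite[Prop.~3.1]{Valeriote} showed that otherwise this algebra has a strictly simple divisor of one of those types, and Szendrei \cite{Szendrei} described such algebras.

\begin{theorem}[\cite{BK14,Szendrei,Valeriote}]
\label{thm:width}
Let $\TT$ be a core that does not have bounded width.
Then its algebra of idempotent polymorphisms has a simple divisor $F$ with the following properties.
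\begin{enumerate}
\item Every proper subuniverse of $F$ is a singleton.
\item There is an abelian group structure on $F$ in which every term operation has the form $r_1(x_1)+\dots+r_n(x_n)$, where the $r_i$ are group endomorphisms whose sum is the identity.
\end{enumerate}
\end{theorem}

The unary type is included in this statement, as the group $\Z/2\Z$ with only the projections.

\subsection{Minimal covers}

Arguments like the following are familiar from the study of Taylor algebras; compare \cite{BBBKZ}.

\begin{lemma}
\label{lem:cover}
Let $\lambda\from S\to F$ be a minimal cover, and let $\alpha\from S\to C$ be a homomorphism of algebras.
Then $\alpha(S)$ is absorption-free, and $\alpha$ is either constant or separating.
\end{lemma}

\begin{proof}
If $B$ absorbs $S$, then $\lambda(B)$ absorbs $F$.
So $\lambda(B)=F$, and $B=S$ by minimality.
Hence $S$ is absorption-free, and so is $\alpha(S)$.

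The set $R=\{(\alpha(s),\lambda(s))\mid s\in S\}$ is a subdirect subuniverse of $\alpha(S)\times F$.
Having a common neighbor in $R$ is a reflexive and symmetric relation on $F$ that is preserved by all operations, so its transitive closure is a congruence.
Since $F$ is simple, there are two cases.
If this congruence is equality, then $\alpha(s)$ determines $\lambda(s)$, so $\alpha$ is separating.
If it is total, then $R$ is linked, and $R=\alpha(S)\times F$ by Theorem~\ref{thm:absorption}.
Then each nonempty fiber of $\alpha$ maps onto $F$.
Such a fiber is a subuniverse by idempotence, so it equals $S$, and $\alpha$ is constant.
\end{proof}

\section{Properties of truncated smoothing}
\label{sec:smoothing}

In this section, we prove the two propositions of Section~\ref{ssec:sigma}, and then describe the algebra on a single band.
We will repeatedly use that two connected subgraphs of a forest with no common edge have at most one common vertex.

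\subsection{Connectedness and polymorphisms}

\begin{proof}[Proof of Proposition~\ref{prop:sigma}]
A homomorphism preserves the relations of sharing a tail, sharing a head, and being consecutive.
This gives the first statement.

Two edges with a common vertex lie in equal or adjacent bands, so $\Sigma G$ is connected if $G$ is connected and has an edge.
If the heights of $G$ range from $i$ to $i+k$, then the heights of its tails range from $i$ to $i+k-1$.
This gives the second statement.

For the third, we may assume that $G$ is a tree with $n\geq2$ vertices.
Suppose that it has $p$ bands and $q$ through vertices.
The bands are trees that partition the $n-1$ edges, so their vertex counts sum to $n-1+p$.
Counting the bands at each vertex shows that the same sum is $n+q$.
Hence $q=p-1$.
Each edge of $\Sigma G$ comes from a through vertex, and each through vertex gives one edge.
So $\Sigma G$ is connected, with $p$ vertices and at most $p-1$ edges, and is an oriented tree.
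\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:descend}]
Let $f$ be an $n$-ary operation and let $e_1,\dots,e_n$ be edges.
If we replace one $e_i$ by an edge with the same tail, then the tail of $f(e_1,\dots,e_n)$ does not change.
The same holds for heads.
Changing one argument at a time, we see that $[f(e_1,\dots,e_n)]$ depends only on $[e_1],\dots,[e_n]$.
So the bands form a quotient of the algebra $E(T)$, and this quotient is admissible.

If the head of $e_i$ is the tail of $e_i'$ for each $i$, then the head of $f(e_1,\dots,e_n)$ is the tail of $f(e_1',\dots,e_n')$.
Thus the induced operations are polymorphisms of $\Sigma T$, which is an oriented forest by Proposition~\ref{prop:sigma}.
\end{proof}

\begin{corollary}
\label{cor:family}
If $(\phi_s)$ is an $S$-family from $P$ to $T$, and $P$ has an edge, then $(\Sigma\phi_s)$ is an $S$-family from $\Sigma P$ to $\Sigma T$.
\end{corollary}

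\begin{proof}
Evaluation at the band of $(u,v)$ is the composition of the algebra homomorphisms $s\mapsto(\phi_s(u),\phi_s(v))$ and $e\mapsto[e]$.
\end{proof}

Two subgraphs may touch at a local maximum of one and a local minimum of the other, and then truncation can make them disjoint.
The weaker property of being joined does survive, which is why Theorem~\ref{thm:separation} is stated in those terms.

\begin{lemma}
\label{lem:joined}
Let $P$ be connected with at least one edge, and let $\phi,\phi'\from P\to T$ be homomorphisms to an oriented forest.
If $\phi(P)$ and $\phi'(P)$ are joined, then so are $\Sigma\phi(\Sigma P)$ and $\Sigma\phi'(\Sigma P)$.
\end{lemma}

\begin{proof}
By symmetry, assume that $t_0\to\dots\to t_k$ is a directed path with $t_0\in\phi(P)$ and $t_k\in\phi'(P)$.
Choose edges $e,e'$ of $P$ such that $\phi(e)$ is incident to $t_0$ and $\phi'(e')$ is incident to $t_k$.
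If $k=0$, then $[\phi(e)]$ and $[\phi'(e')]$ are equal or adjacent, and we are done.

If $k\geq1$, the bands of the edges of the path form a directed path $W_1\to\dots\to W_k$ in $\Sigma T$.
If $\phi(e)$ leaves $t_0$, then $[\phi(e)]=W_1$, and otherwise $[\phi(e)]\to W_1$ is an edge.
Likewise, either $[\phi'(e')]=W_k$ or $W_k\to[\phi'(e')]$ is an edge.
In all cases there is a directed path from $[\phi(e)]$ to $[\phi'(e')]$.
\end{proof}

\subsection{The center of a band}

Let $W$ be a band of an admissible forest.
It is a congruence class of an idempotent algebra, so it is a subuniverse of the algebra of edges.
Its projections $W^-$ and $W^+$ are therefore subuniverses of the algebra of vertices.
The next lemma is the height one form of an argument of Bul\'in \cite{Bulin}.

\begin{lemma}
\label{lem:center}
There is a vertex $o$ of $W$ with the following property.
If $B$ is an absorption-free subuniverse of $W^-$ or of $W^+$, then all elements of $B$ have the same distance from $o$.
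\end{lemma}

\begin{proof}
We first find $o$.
Let $R$ be an inclusion-minimal absorbing subuniverse of the algebra of edges $W$, and let $t$ be a term witnessing the absorption.
By transitivity, $R$ is absorption-free.
Its projections $R^-$ and $R^+$ are then absorption-free, and they absorb $W^-$ and $W^+$ by $t$.

We claim that $R$ is a connected set of edges.
Given $e,e'\in R$, choose a sequence $e=e_0,\dots,e_k=e'$ in $W$ in which consecutive edges share a tail or a head.
For a fixed argument position of $t$, consider the edges
\[
t(e',\dots,e',e_j,e,\dots,e),\qquad j=0,\dots,k,
\]
with $e_j$ in that position.
They lie in $R$, since at most one argument is outside $R$, and consecutive ones share a tail or a head.
Concatenating these sequences over all positions connects $t(e,\dots,e)=e$ to $t(e',\dots,e')=e'$.
This proves the claim.

So $R$ is linked in $R^-\times R^+$, and $R=R^-\times R^+$ by Theorem~\ref{thm:absorption}.
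Since a forest has no cycle of length four, one of $R^-$ and $R^+$ is a singleton $\{o\}$.
This singleton absorbs its side of $W$ by $t$.

Now let $B$ be as in the statement.
Let $d$ be the least distance from $o$ to an element of $B$, and let $B_d$ be the set of elements of $B$ at distance $d$.
Walks in $W$ alternate between $W^-$ and $W^+$.
So if we apply an operation coordinatewise to walks of length $d$ in $W$ that all end in $B$, we obtain another such walk.
Applying this to walks that start at $o$ shows that $B_d$ is a subuniverse.

Next, suppose that $b_1,\dots,b_n\in B$ all lie in $B_d$, except possibly $b_j$.
For $i\neq j$, take a walk of length $d$ in $W$ from $o$ to $b_i$.
For $b_j$, take any walk of length $d$ in $W$ ending at $b_j$; by parity, it starts on the same side as $o$.
Applying $t$ gives a walk of length $d$ from $o$ to $t(b_1,\dots,b_n)$, so this element lies in $B_d$.
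Thus $B_d$ absorbs $B$, and $B_d=B$.
\end{proof}

\section{Full proof of the separation theorem}
\label{sec:separation}

\begin{proof}[Proof of Theorem~\ref{thm:separation}]
Fix the minimal cover $\lambda\from S\to F$.
The digraph $P$ is balanced because it maps to $T$.
We use induction on its height, for all admissible forests at once.
If the height is zero, then $P$ is a single vertex $v$.
The vertices $\phi_s(v)$ and $\phi_{s'}(v)$ are distinct and have the same height, so they are not joined.

Now suppose that $P$ has positive height.
By Proposition~\ref{prop:sigma} and Corollary~\ref{cor:family}, $\Sigma P$ is connected, has smaller height, and carries the $S$-family $(\Sigma\phi_s)$.
Call a band $Z$ of $P$ \emph{constant} or \emph{separating} if the evaluation $s\mapsto\Sigma\phi_s(Z)$ has that property.
By Lemma~\ref{lem:cover}, every band is one or the other.

If every band is separating, then the induction hypothesis applies to $(\Sigma\phi_s)$, because $h\circ\phi_s=h\circ\phi_{s'}$ implies $h\circ\Sigma\phi_s=h\circ\Sigma\phi_{s'}$.
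The theorem then follows from Lemma~\ref{lem:joined}.

So assume that $P$ has a constant band.
For a tail $u$ of that band, $h(\phi_s(u))$ does not depend on $s$.
Since $P$ is connected, $h\circ\phi_s$ does not depend on $s$ either, and neither does $h\circ\Sigma\phi_s$.
The height condition of the theorem thus holds for all pairs of indices.
By a \emph{piece} we mean a component of the subgraph of $\Sigma P$ induced on the separating bands.
Since $\Sigma P$ is connected, every piece is adjacent to a constant band.

\medskip\noindent
\textbf{All constant bands have the same value.}
First, two constant bands cannot be adjacent.
If they were, they would share a vertex $v$, and their values would be two distinct bands of $T$ that both contain $\phi_s(v)$ for every $s$.
Distinct bands of $T$ have at most one common vertex, so the evaluation at $v$ would be constant.
This contradicts that the family is separating.

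Now let $K$ be a piece, and let $s,s'\in S$ be any pair with $\lambda(s)\neq\lambda(s')$.
The restriction of $(\Sigma\phi_s)$ to $K$ is a separating $S$-family, and $K$ has smaller height than $P$.
By induction, the subtrees
\[
X=\Sigma\phi_s(K)\qquad\text{and}\qquad X'=\Sigma\phi_{s'}(K)
\]
of $\Sigma T$ are disjoint and have no edge between them.
Let $W$ be the value of a constant band adjacent to $K$.
Then $W$ has a neighbor in $X$ and a neighbor in $X'$, so it lies in neither.
Since $\Sigma T$ is a forest, at most one vertex outside $X\cup X'$ is adjacent to both.
Hence all constant bands adjacent to $K$ have the same value.

As $\Sigma P$ is connected and no two constant bands are adjacent, all constant bands have a common value $W$.
Every $s\in S$ has a partner $s'$ with $\lambda(s)\neq\lambda(s')$, so we have also shown that
\begin{equation}
\label{eq:avoid}
W\notin\Sigma\phi_s(K)\qquad\text{for every piece $K$ and every }s\in S.
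\end{equation}

\medskip\noindent
\textbf{Where the images meet $W$.}
Let $U$ be the set of vertices of $P$ that lie in a constant band.
We claim that
\begin{equation}
\label{eq:meet}
\phi_s(V(P))\cap V(W)=\phi_s(U)\qquad\text{for every }s\in S.
\end{equation}
Clearly $\phi_s(U)\subseteq V(W)$.
Conversely, suppose that $v\notin U$ and $\phi_s(v)\in V(W)$.
Then $v$ lies in a band belonging to some piece $K$.
The union $P_K$ of the bands in $K$ is a connected subgraph of $P$.
It contains a vertex $u\in U$, because $K$ is adjacent to a constant band.
By \eqref{eq:avoid}, the connected subgraph $\phi_s(P_K)$ contains no edge of $W$, so it contains at most one vertex of $W$.
Hence $\phi_s(v)=\phi_s(u)$, which proves \eqref{eq:meet}.

\medskip\noindent
\textbf{Separating the images.}
Let $o$ be the vertex of $W$ given by Lemma~\ref{lem:center}, and root the component of $T$ containing $W$ at $o$.
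This component contains every $\phi_s(P)$.
For $u\in U$, the set $\{\phi_s(u)\mid s\in S\}$ is a subuniverse of $W^-$ or of $W^+$, and it is absorption-free by Lemma~\ref{lem:cover}.
So the distance from $o$ to $\phi_s(u)$ depends only on $u$.
Choose $u_0\in U$ for which this distance is least.

Fix $s\in S$.
The subtree $\phi_s(P)$ has a unique vertex closest to the root, and all its other vertices are descendants of that one.
This closest vertex lies on the path from $o$ to $\phi_s(u_0)$, which is contained in $W$.
By \eqref{eq:meet} it belongs to $\phi_s(U)$, and by the choice of $u_0$ it equals $\phi_s(u_0)$.

Finally, suppose that $\lambda(s)\neq\lambda(s')$, and let $a=\phi_s(u_0)$ and $a'=\phi_{s'}(u_0)$.
These vertices are distinct and equally far from the root, so neither is a descendant of the other.
Every path between $\phi_s(P)$ and $\phi_{s'}(P)$ therefore passes through both $a$ and $a'$.
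But $h(a)=h(a')$, whereas heights strictly increase along a directed path.
So $\phi_s(P)$ and $\phi_{s'}(P)$ are not joined.
\end{proof}

\section{Rigidity and bounded width}
\label{sec:rigidity}

We now apply the separation theorem to a family made of polymorphisms.
A nontrivial automorphism of a divisor will force two of their images to meet.

\begin{proof}[Proof of Theorem~\ref{thm:rigidity}]
Write $T=(V,E)$ for the underlying forest of $\TT$.
The algebra $\bT$ makes $T$ an admissible forest.
Let $F$ be a simple, absorption-free divisor of $\bT$, and suppose that $\sigma$ is an automorphism of $F$ other than the identity.
Choose a subuniverse $A$ of $\bT$ and a surjective homomorphism $\pi\from A\to F$.
By shrinking $A$, we may assume that no proper subuniverse of $A$ maps onto $F$ under $\pi$.

\medskip\noindent
\textbf{Constructing the family.}
Since $\sigma$ is an automorphism, the relation
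\[
R=\{(a,b)\in A^2\mid\pi(b)=\sigma(\pi(a))\}
\]
is a subuniverse of $\bT^2$.
List its elements as $(x_1,y_1),\dots,(x_m,y_m)$, and view $x=(x_1,\dots,x_m)$ and $y=(y_1,\dots,y_m)$ as vertices of $T^m$.

Let $S_0$ be the set of all $m$-ary idempotent polymorphisms of $\TT$.
It is a subuniverse of the power $\bT^{V^m}$, since compositions of idempotent polymorphisms are idempotent polymorphisms.
Each $s\in S_0$ is also an operation of $\bT$, so it preserves $R$.
Thus $s(x),s(y)\in A$, and
\begin{equation}
\label{eq:twist}
\pi(s(y))=\sigma(\pi(s(x)))\qquad\text{for every }s\in S_0.
\end{equation}
Define a homomorphism $\lambda\from S_0\to F$ by $\lambda(s)=\pi(s(x))$.
It is surjective, because $S_0$ contains the projections and every element of $A$ occurs among the $x_i$.
Let $S$ be an inclusion-minimal subuniverse of $S_0$ with $\lambda(S)=F$, so that $\lambda\from S\to F$ is a minimal cover.

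By Lemma~\ref{lem:cover}, for each vertex $v$ of $T^m$, the evaluation $s\mapsto s(v)$ on $S$ is constant or separating.
We give $v$ the corresponding name.
The vertex $x$ is separating by the definition of $\lambda$.
Let $P$ be the component containing $x$ in the subgraph of $T^m$ induced on the separating vertices.
Then the restrictions $\phi_s=s|_P$, for $s\in S$, form a separating $S$-family from $P$ to $T$.

\medskip\noindent
\textbf{The vertex $y$ lies in $P$.}
Choose $s,s'\in S$ with $\lambda(s)\neq\lambda(s')$.
Define $s''\from V^m\to V$ to agree with $s$ on $P$ and with $s'$ elsewhere.
A vertex outside $P$ that is adjacent to $P$ is constant, so $s$ and $s'$ agree there.
Hence for each edge of $T^m$, the map $s''$ agrees with $s$ on both endpoints or with $s'$ on both endpoints.
Every binary relation of $\TT^m$ consists of edges of $T^m$, so $s''$ preserves the binary relations of $\TT$.
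Idempotence and the preservation of unary relations are conditions on single vertices, and $s''$ inherits them from $s$ and $s'$.
Thus $s''\in S_0$.

If $y\notin P$, then applying \eqref{eq:twist} to $s'$ and to $s''$ gives
\[
\sigma(\lambda(s'))=\pi(s'(y))=\pi(s''(y))=\sigma(\pi(s''(x)))=\sigma(\lambda(s)).
\]
This contradicts the injectivity of $\sigma$, so $y\in P$.

\medskip\noindent
\textbf{Two images meet.}
The sets $\{s(x)\mid s\in S\}$ and $\{s(y)\mid s\in S\}$ are subuniverses of $A$.
Both map onto $F$ under $\pi$, the second by \eqref{eq:twist}.
By the minimality of $A$, both are equal to $A$.
Since $P$ is connected and each $h\circ\phi_s$ is a height function on it, the difference $h(s(y))-h(s(x))$ does not depend on $s\in S$.
The minimum of $h(s(x))$ over $S$ and the minimum of $h(s(y))$ over $S$ both equal $\min h(A)$, so this difference is zero.

Since $\sigma$ is not the identity, there is an $s\in S$ with $\sigma(\lambda(s))\neq\lambda(s)$.
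Since $s(y)\in A$, there is an $s'\in S$ with $s'(x)=s(y)$.
Then
\[
\lambda(s')=\pi(s(y))=\sigma(\lambda(s))\neq\lambda(s)
\qquad\text{and}\qquad
h(s'(x))=h(s(y))=h(s(x)).
\]
The second equation and the connectivity of $P$ give $h\circ\phi_s=h\circ\phi_{s'}$.
By Theorem~\ref{thm:separation}, the images $\phi_s(P)$ and $\phi_{s'}(P)$ are disjoint.
However, both contain $s(y)=s'(x)$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:hard}, it suffices to show that a marked forest $\TT$ with a WNU polymorphism has bounded width.
The core of $\TT$ is an induced substructure, so it is again a marked forest.
Restricting the WNU polymorphism to the core and composing with a retraction gives a WNU polymorphism $w$ of the core.
The map $a\mapsto w(a,\dots,a)$ is an automorphism of the core, and composing $w$ with its inverse makes $w$ idempotent.
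So we may assume that $\TT$ is a core with an idempotent WNU polymorphism.

Suppose that $\TT$ does not have bounded width, and let $F$ be the simple divisor given by Theorem~\ref{thm:width}.
We check that $F$ is absorption-free.
A proper absorbing subuniverse would be a singleton $\{b\}$, absorbing by some term $t=\sum_i r_i(x_i)$.
Putting an arbitrary $a\in F$ in position $i$ and $b$ elsewhere gives $b+r_i(a-b)=b$.
So $r_i(a-b)=0$ for all $i$, and summing over $i$ gives $a=b$.
This is impossible, since $|F|\geq2$.

Now let $c$ be a nonzero element of $F$.
Every operation of $F$ satisfies $\sum_i r_i(x_i+c)=\sum_i r_i(x_i)+c$.
So translation by $c$ is an automorphism of $F$ other than the identity, contradicting Theorem~\ref{thm:rigidity}.
\end{proof}

\section{Conclusion and discussion}
\label{sec:conclusion}

We have shown that local consistency solves the homomorphism problem of every oriented tree on the tractable side of the dichotomy.
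The proof uses three properties of truncated smoothing at $\tau=2\e$: it keeps connected digraphs connected, it lowers their height, and it carries polymorphisms along.
The first two come from \cite{CMO}.
The proof of the third does not use acyclicity, so it may be useful for other classes of balanced digraphs.

Theorem~\ref{thm:main} cannot be extended very far in terms of the underlying graph.
Bul\'in, Deli\'c, Jackson and Niven \cite{BDJN} encode a structure with domain $A$ and a single relation $R$ as a digraph, by replacing each edge of the complete bipartite graph between $A$ and $R$ with an oriented path.
The encoding preserves both tractability and the failure of bounded width.
Applied to $R=\{(x,y,z,1)\mid x+y+z=0\}$ over $\Z/2\Z$, it gives a tractable digraph of unbounded width whose underlying graph is a subdivision of $K_{2,4}$.
So the theorem fails for targets of treewidth two, and for targets with three independent cycles.
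We do not know whether it holds for all digraphs with one or two independent cycles.

Our argument also needs the full edge set $E$ to be one of the relations, since this is what makes polymorphisms act on bands.
It would be interesting to know what happens for acyclic structures with several relations whose union is not preserved.
The natural height function then takes values in a tree, and one would need a version of truncated smoothing for that setting.

\end{document}
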